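\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{problem}[lemma]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Om}{\Omega_L}
\newcommand{\cOm}{\overline{\Omega_L}}
\newcommand{\Gw}{\Gamma_{\rm w}}
\newcommand{\der}{\partial}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bxi}{\bm{\xi}}
\newcommand{\dn}{\partial_{\mathbf{n}}}
\newcommand{\en}{{\rm en}}
\newcommand{\ex}{{\rm ex}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}
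\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\tV}{\tilde V}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1.}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Curl}{curl}

\begin{document}

\title[Supersonic Euler-Poisson flows without symmetry]{Three-dimensional supersonic flows of the Euler-Poisson system without symmetry, and resonant nozzle lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every one-dimensional supersonic solution of the steady Euler-Poisson system is structurally stable under three-dimensional rotational perturbations in a cylinder with an arbitrary smooth cross-section, provided that the length of the cylinder lies outside a locally finite set $\Sigma$. No symmetry is assumed, the entrance electric field of the background is arbitrary, and the estimates carry no weights. The set $\Sigma$ is determined by a linear ODE and cannot be reduced: the stability estimate fails at each of its points. For a uniform flow we find the first point of $\Sigma$ explicitly, and show that both existence and uniqueness of small solutions fail there. For every length, we also parametrize all small classical solutions. The proof treats the Euler equations as a symmetric hyperbolic system with a characteristic wall, and couples them to the Poisson equation through the Fredholm alternative.
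\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In hydrodynamic models of plasmas and semiconductors, a steady flow of electrons through fixed ions of density $b$ obeys the Euler-Poisson system
\begin{equation}\label{EP}
\left\{\begin{aligned}
&\Div(\rho\bu)=0,\\
&\Div(\rho\bu\otimes\bu)+\nabla p=\rho\nabla\Phi,\\
&\Div(\rho\bu B)=\rho\bu\cdot\nabla\Phi,\\
&\Delta\Phi=\rho-b.
\end{aligned}\right.
\end{equation}
The unknowns are the density $\rho$, the velocity $\bu$, the pressure $p$ and the electric potential $\Phi$. The gas is polytropic with exponent $\gamma>1$. Its entropy $S$, sound speed $c$, Bernoulli function $B$ and pseudo-Bernoulli invariant $\K$ are
\[
S=\frac{p}{\rho^\gamma},\qquad c=\sqrt{\frac{\gamma p}{\rho}},\qquad B=\frac{|\bu|^2}{2}+\frac{c^2}{\gamma-1},\qquad \K=B-\Phi .
\]
For classical solutions, $S$ and $\K$ are constant along streamlines. When the flow is supersonic, \eqref{EP} couples a hyperbolic system to an elliptic equation.

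The structural stability of one-dimensional supersonic solutions was first proved, in two dimensions, by Bae, Duan, Xiao and Xie \cite{BDXX}. Bae and Park treated three-dimensional potential flows in a rectangular nozzle \cite{BP1}. In \cite{BP}, the work closest to the present one, they obtained potential flows in a cylinder with any smooth cross-section, and axisymmetric rotational flows in a circular cylinder. Both theorems of \cite{BP} assume that the nozzle length is below a threshold and that the background electric field vanishes at the entrance, and both use Sobolev norms whose weights degenerate at the exit. Other geometries are studied in \cite{DWX,Park,WZ,XZ}. As far as we know, the three-dimensional results available so far concern flows that are irrotational or have a symmetry, and the length is always limited by a multiplier argument. Wang and Zhang \cite[end of Section 2]{WZ} single out general three-dimensional rotational flows as an open problem, and explain that the deformation-curl-Poisson decomposition loses a derivative there.

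The first purpose of this paper is to solve the boundary value problem of \cite{BP} for general three-dimensional rotational flows. The cross-section and the supersonic background are arbitrary, $\K$ need not be constant, and no weights are used (Theorem \ref{thm-main}). Entrance data in $H^s$ with any $s>2$ suffice. If the normal derivative of the entrance entropy vanishes at the wall, then we impose only those compatibility conditions that every classical solution satisfies.

The second purpose is to determine the admissible lengths. One might hope for stability as long as the background stays supersonic. This is false, but only on a locally finite set $\Sigma$ of \emph{resonant} lengths, which we identify exactly (Theorems \ref{thm-main} and \ref{thm-res}). At every length, resonant or not, the problem becomes well-posed after finitely many exit conditions and one condition on the entrance edge are relaxed (Theorem \ref{thm-all}).

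We do not decompose the velocity. We regard $x_1$ as time, estimate $x_1$-derivatives by the energy method, and recover the other derivatives from five transported quantities. Recovering normal derivatives from the vorticity is a classical idea for the unsteady Euler equations in a bounded domain \cite{Agemi,BdV,Ebin,Schochet}, and the approximation by compatible smooth data goes back to Rauch and Massey \cite{RM}. Separation of variables is used for regularity at the edges of a cylinder in \cite{WYao}. Weng and Yang \cite{WY} recently worked with the full first order system for transonic Euler flows in a domain without walls, and they too deduce the failure of a nonlinear estimate from a linear obstruction. Two further points are specific to our problem. The entrance pressure depends on the unknown $\Phi$, so the compatibility conditions at the entrance edge are nonlocal, and we include their defects among the unknowns. Also, we replace the multiplier of \cite{BDXX,BP} by a Fredholm argument, whose kernel is computed mode by mode.

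Section \ref{sec-main} states the problems and the theorems. Section \ref{sec-flow} proves existence and uniqueness. Section \ref{sec-res} studies the resonant lengths. Two auxiliary lemmas are proved in the appendices.

\section{Main Theorems}\label{sec-main}

Fix $\gamma>1$ and $J_0,S_0,b_0>0$, and set $\rho_s=(J_0^2/(\gamma S_0))^{1/(\gamma+1)}$. Fix any $\rho_0\in(0,\rho_s)$ and any $E_0\in\R$.

\begin{definition}[Background solutions]
Let $(\bar\rho,\bar E)(x_1)$ solve
\[
\bar\rho'=\frac{\bar E\bar\rho}{\gamma S_0\bar\rho^{\gamma-1}-J_0^2\bar\rho^{-2}},\qquad \bar E'=\bar\rho-b_0,\qquad(\bar\rho,\bar E)(0)=(\rho_0,E_0),
\]
and let $[0,L_{\max})$ be the maximal interval on which $0<\bar\rho<\rho_s$. The background solution is given by $\bar\rho$ and
\[
\bar u=\frac{J_0}{\bar\rho},\quad \bar p=S_0\bar\rho^\gamma,\quad \bar c^2=\frac1{\bar a}=\gamma S_0\bar\rho^{\gamma-1},\quad \bar\Phi=\frac{\bar u^2}{2}+\frac{\bar c^2}{\gamma-1}.
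\]
We write $u_0=\bar u(0)$ and $c_0=\bar c(0)$.
\end{definition}

Then $(\bar\rho,\bar u\mathbf e_1,\bar p,\bar\Phi)$ solves \eqref{EP} with $b=b_0$, and it satisfies $\K=0$, $\bar\Phi'=\bar E$ and $\bar a\bar u^2>1$. For the periodic backgrounds described in \cite{BDXX}, $L_{\max}=\infty$.

Let $\D\subset\R^2$ be a bounded connected open set with smooth boundary. For $0<L<L_{\max}$, put
\[
\Om=(0,L)\times\D,\quad \Gamma_0=\{0\}\times\D,\quad\Gamma_L=\{L\}\times\D,\quad\Gw=(0,L)\times\der\D .
\]
We call $\{0\}\times\der\D$ the \emph{edge}. Let $d$ be the distance to $\der\D$. Let $\bn$ be the outward unit normal, extended smoothly to $\overline\D$ so that $\bn=-\nabla d$ near $\der\D$, and identified with $(0,n_2,n_3)$. Let $\kappa$ be the curvature of $\der\D$, with $\kappa=1$ for the unit disc. We write $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(\D)$, and
\[
\bu_\perp=(u_2,u_3),\quad\nabla_\perp=(\der_2,\der_3),\quad \Div_\perp\bu=\der_2u_2+\der_3u_3,\quad\Curl_\perp\bu=\der_2u_3-\der_3u_2 .
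\]

\subsection{Non-resonant lengths}

\begin{problem}\label{prob}
Given $b$ in $\Om$, and $\bu_\en=(u_\en,\bw_\en)\in\R\times\R^2$, $S_\en$, $\K_\en$, $E_\en$, $E_\ex$ in $\D$, find a solution $(\rho,\bu,p)\in C^1(\cOm)$, $\Phi\in C^2(\cOm)$ of \eqref{EP} such that $\rho>0$, $p>0$, $u_1>c$ in $\cOm$, and
\[
\begin{aligned}
(\bu,S,\K,\der_1\Phi)=(\bu_\en,S_\en,\K_\en,E_\en)&\quad\text{on }\Gamma_0,\\
\bu\cdot\bn=0,\quad\dn\Phi=0&\quad\text{on }\Gw,\\
\der_1\Phi=E_\ex&\quad\text{on }\Gamma_L.
\end{aligned}
\]
\end{problem}

This is the problem of \cite{BP} when $\K_\en=0$. We describe the gas by $U=(P,\bu,S)$ with $P=\gamma^{-1}\log p$, denote the background state by $\bar U=(\bar P,\bar u\mathbf e_1,S_0)$, and set
\[
N(U,\Phi)=\|U-\bar U\|_{C^1(\cOm)}+\|\Phi-\bar\Phi\|_{C^1(\cOm)}.
\]

Problem \ref{prob} can have a solution only if
\begin{equation}\label{comp0}
\bw_\en\cdot\bn=\dn E_\en=\dn E_\ex=0\quad\text{on }\der\D .
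\end{equation}
There is one more necessary condition. On the wall we have $(\bu\cdot\nabla\bu)\cdot\bn=-\kappa|\bu_\perp|^2$, so the momentum equation gives
\begin{equation}\label{wall}
c^2\dn P=\kappa|\bu_\perp|^2\quad\text{on }\overline{\Gw}.
\end{equation}
The enthalpy $\mathfrak h=c^2/(\gamma-1)=\K+\Phi-\frac12|\bu|^2$ satisfies $c^2\nabla P=\nabla\mathfrak h-\mathfrak h\nabla S/(\gamma S)$. Hence, on the edge,
\begin{equation}\label{edge}
\dn\big(\K-\tfrac12|\bu|^2\big)-\kappa|\bu_\perp|^2=\frac{\K+\Phi-\frac12|\bu|^2}{\gamma S}\,\dn S .
\end{equation}
This identity involves the unknown $\Phi$ unless $\dn S_\en=0$. In the latter case it is a condition on the data alone, and we are led to
\begin{equation}\label{comp1}
\dn S_\en=0,\qquad \dn\big(\K_\en-\tfrac12|\bu_\en|^2\big)=\kappa|\bw_\en|^2\quad\text{on }\der\D .
\end{equation}
The case $\dn S_\en\neq0$ is covered by Theorem \ref{thm-all}.

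\begin{definition}[Norms]
For $r\ge0$ and $t\in[0,L]$, let
\[
|f(t)|_r=\sum_{0\le j\le r}\|\der_1^jf(t,\cdot)\|_{H^{r-j}(\D)} .
\]
The spaces $\W^{r,\infty}$ and $\W^{r,2}$ consist of the functions for which $|f(\cdot)|_r$ belongs to $L^\infty(0,L)$ and $L^2(0,L)$, respectively, with the corresponding norms. The size of the data is
\[
\begin{aligned}
\sigma_s={}&\|(\bu_\en-u_0\mathbf e_1,\,S_\en-S_0,\,\K_\en)\|_{H^s(\D)}\\
&+\|(E_\en-E_0,\,E_\ex-\bar E(L))\|_{H^{5/2}(\D)}+\|b-b_0\|_{H^2(\Om)} .
\end{aligned}
\]
\end{definition}

\begin{definition}[Resonant lengths]
Let $0=\lambda_0<\lambda_1\le\cdots$ be the Neumann eigenvalues of $-\Delta$ in $\D$, with orthonormal eigenfunctions $\eta_k$. For $\lambda\ge0$, let $(\psi_\lambda,Y_\lambda)$ solve the linear initial value problem
\begin{equation}\label{ode}
\left\{\begin{aligned}
&\big(\bar\rho(\bar a\bar u^2-1)\psi'\big)'+\lambda\bar\rho\psi=(J_0\bar aY)',\\
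&Y''-\lambda Y=\bar\rho\bar a\,(Y-\bar u\psi'),\\
&\psi(0)=\psi'(0)=Y'(0)=0,\qquad Y(0)=1.
\end{aligned}\right.
\end{equation}
We set $R(L)=\{k: Y_{\lambda_k}'(L)=0\}$ and $\Sigma=\{L\in(0,L_{\max}):R(L)\ne\emptyset\}$.
\end{definition}

\begin{lemma}\label{lem-Sigma}
For each $L_1<L_{\max}$ there is a constant $C_1$, independent of $\D$, such that $1+\lambda_k\le C_1L$ whenever $0<L\le L_1$ and $k\in R(L)$. The set $\Sigma\cap(0,L_1]$ is finite, and so is every $R(L)$.
\end{lemma}

This lemma is proved in \S\ref{sec-Sigma}, independently of the other results. From now on, constants may depend on the background, $\D$, $L$ and $s$.

\begin{theorem}[Non-resonant lengths]\label{thm-main}
Let $L\in(0,L_{\max})\setminus\Sigma$ and $s\in(2,\frac52)\cup\{3\}$. There are $\sigma_*,\delta_*,C>0$ with the following property. Suppose that $\sigma_s\le\sigma_*$ and that \eqref{comp0} and \eqref{comp1} hold. If $s=3$, suppose also that
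\begin{equation}\label{comp2}
\bw_\en=\mathbf 0,\qquad\Curl\bw_\en=\dn u_\en=\dn\Div\bw_\en=0\quad\text{on }\der\D .
\end{equation}
Then Problem \ref{prob} has exactly one solution with $N(U,\Phi)\le\delta_*$, and this solution satisfies
\begin{equation}\label{main-est}
\|U-\bar U\|_{\W^{s,\infty}}+\|\Phi-\bar\Phi\|_{H^4(\Om)}\le C\sigma_s .
\end{equation}
It is irrotational if $S_\en\equiv S_0$, $\K_\en\equiv0$ and $\Curl\bw_\en\equiv0$.
\end{theorem}

\begin{remark}
The compatibility conditions in both theorems of \cite{BP} imply \eqref{comp0}, \eqref{comp1} and \eqref{comp2}, and short nozzles are non-resonant by Lemma \ref{lem-Sigma}. Thus the case $s=3$ yields the flows of \cite{BP} with unweighted estimates, the entrance velocity being measured as a vector field in $H^3(\D)$. Indeed, in the irrotational case with $\bw_\en\equiv\mathbf 0$ the velocity potential is $\int_0^{x_1}u_1$, and axisymmetric data give axisymmetric solutions by uniqueness. The conditions $E_0=0$ and $b_0<\rho_s$, and the conditions on $b$ at the boundary, are not needed. For $s<\frac52$ the flow may also swirl along the wall. An example in the unit disc is $u_\en=u_0$, $S_\en=S_0$, $\bw_\en=\eps(-x_3,x_2)$, $\K_\en=\eps^2(x_2^2+x_3^2)$.
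\end{remark}

\subsection{Arbitrary lengths}

Let $y$ be arclength on each component of $\der\D$, and let $\Lambda=(1-\der_y^2)^{1/2}$. Let $\chi$ be a smooth cut-off function, equal to $1$ near $0$, with small support. For a function $h$ on $\der\D$ and $j\ge1$, define in the coordinates $(d,y)$
\[
\cE_jh=\chi(d)\frac{(-d)^j}{j!}e^{-d\Lambda}h .
\]
Fourier series show that $\cE_j$ is bounded from $L^2(\der\D)$ to $L^2(\D)$, and from $H^{r-j-1/2}(\der\D)$ to $H^r(\D)$ for $r>j+\frac12$. On $\der\D$ we have $\dn^i\cE_jh=0$ for $i<j$, and $\dn^j\cE_jh=h$.

\begin{problem}\label{prob-rel}
Given the data of Problem \ref{prob} and $\alpha\in\R^{R(L)}$, find $h\in H^{s-3/2}(\der\D)$, $\mu\in\R^{R(L)}$, and a solution of Problem \ref{prob} with $\K_\en$ and $E_\ex$ replaced by
\[
\K_\en+\cE_1h\qquad\text{and}\qquad E_\ex+\sum_{k\in R(L)}\mu_k\eta_k,
\]
such that $\langle(\Phi-\bar\Phi)(0,\cdot),\eta_k\rangle=\alpha_k$ for all $k\in R(L)$.
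\end{problem}

\begin{theorem}[Arbitrary lengths]\label{thm-all}
Let $L\in(0,L_{\max})$ and $s\in(2,\frac52)$. There are $\sigma_*,\delta_*,C>0$ such that, if \eqref{comp0} holds and $\sigma_s+|\alpha|\le\sigma_*$, then Problem \ref{prob-rel} has exactly one solution with $N(U,\Phi)\le\delta_*$. It satisfies
\[
\|U-\bar U\|_{\W^{s,\infty}}+\|\Phi-\bar\Phi\|_{H^4(\Om)}+\|h\|_{H^{s-3/2}(\der\D)}+|\mu|\le C(\sigma_s+|\alpha|).
\]
If \eqref{comp1} holds, then $h=0$.
\end{theorem}

Consequently, for any small data, the small solutions of Problem \ref{prob} correspond exactly to the small $\alpha$ for which $h=0$ and $\mu=0$. When $\dn S_\en\not\equiv0$, the criterion $h=0$ is implicit, as \eqref{edge} leads one to expect.

\subsection{Resonant lengths}

\begin{theorem}[Resonant lengths]\label{thm-res}
Let all the data except $E_\ex$ be those of the background.
\begin{itemize}
\item[(a)] Let $L\in\Sigma$ and $k\in R(L)$. There is $c_1>0$ such that every solution of Problem \ref{prob} with $E_\ex=\bar E(L)+\eps\eta_k$ and $|\eps|\le1$ satisfies $N(U,\Phi)\ge c_1|\eps|^{1/2}$. In particular, the conclusion of Theorem \ref{thm-main} holds if and only if $L\notin\Sigma$.
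\item[(b)] Let the background be uniform, that is, $\rho_0=b_0$ and $E_0=0$. Put $\omega_k=\big((b_0+c_0^2\lambda_k)/(u_0^2-c_0^2)\big)^{1/2}$. Then $k\in R(L)$ if and only if
\[
\frac{u_0^2\omega_k}{b_0}\sqrt{\lambda_k}\,\sinh(\sqrt{\lambda_k}L)+\sin(\omega_kL)=0 .
\]
For every cross-section, $\min\Sigma=\pi/\omega_0=\pi\sqrt{(u_0^2-c_0^2)/b_0}$.
\item[(c)] In the setting of {\rm(b)}, let $L=\pi/\omega_0$ and $E_\ex\equiv\eps$. There is $\delta>0$ such that Problem \ref{prob} has no solution with $N(U,\Phi)\le\delta$ if $\eps<0$, and has exactly two such solutions if $\eps>0$ is small enough.
\end{itemize}
\end{theorem}

\section{Flows with general vorticity (Proof of Theorems \ref{thm-main} and \ref{thm-all})}\label{sec-flow}

In this section $L\in(0,L_{\max})$ is arbitrary and $R=R(L)$. We write
\[
s=m+\theta,\qquad\text{where either } m=2,\ 0<\theta<\tfrac12,\quad\text{or } m=3,\ \theta=0 .
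\]
Sobolev norms of functions at a fixed value of $x_1$ are taken over $\D$.

\subsection{Outline of the proof}

We first collect some properties of the norms. In two dimensions, $H^{r_1}\cdot H^{r_2}\subset H^{r_3}$ if $r_1,r_2\ge r_3\ge0$ and $r_1+r_2-r_3>1$. Hence, for $r\in\{s-1,s\}$ and derivatives in all three variables with $|\beta_1|+|\beta_2|\le r$,
\begin{equation}\label{prod}
\|(D^{\beta_1}f\,D^{\beta_2}g)(t)\|_{H^{r-|\beta_1|-|\beta_2|}}\le C|f(t)|_r|g(t)|_r .
\end{equation}
Thus $|\cdot|_r$ is an algebra norm, and by the chain rule it obeys the usual bounds for smooth functions of small arguments. We also have
\begin{equation}\label{emb}
\sup_t|f(t)|_{s-1}+\|f\|_{H^m(\Om)}\le C\|f\|_{\W^{s,2}},\qquad \|f\|_{\W^{s,2}}\le C\|f\|_{H^s(\Om)} .
\end{equation}
If $f\in\W^{s,\infty}$, then its derivatives of order at most $m-1$ are bounded in $H^{1+\theta}(\D)$ and Lipschitz in $x_1$ with values in $H^\theta(\D)$. By interpolation they are H\"older continuous in $x_1$ with values in $H^r(\D)$ for $r<1+\theta$. So they have traces on the edge, and identities between them on the wall extend to the edge. In the same way, closed balls of $\W^{s,\infty}$ are compact in $C^1(\cOm)$.

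Next we reformulate the equations. We have $\rho=S^{-1/\gamma}e^P$ and $a:=c^{-2}=\gamma^{-1}S^{-1/\gamma}e^{(1-\gamma)P}$. For classical solutions, the first three equations of \eqref{EP} are equivalent to
\begin{equation}\label{euler}
\bu\cdot\nabla P+\Div\bu=0,\qquad a\,\bu\cdot\nabla\bu+\nabla P=a\nabla\Phi,\qquad\bu\cdot\nabla S=0 .
\end{equation}
Given $\tV$, let $\tilde\bu$ and $\tilde a$ be the values of $\bu$ and $a$ at the state $\bar U+\tV$. For $V=(q,\bv,\varsigma)$, define
\[
\begin{aligned}
\cP^{\tV}V&=\big(\tilde\bu\cdot\nabla q+\Div\bv,\ \ \tilde a\,\tilde\bu\cdot\nabla\bv+\nabla q,\ \ \tilde\bu\cdot\nabla\varsigma\big)=:\sum_{j=1}^3\bA^j\der_jV,\\
\bB V&=\Big(\bar P'v_1,\ \ \Big[\bar a\bar u'v_1+\bar P'\Big((\gamma-1)q+\frac{\varsigma}{\gamma S_0}\Big)\Big]\mathbf e_1,\ \ 0\Big),\\
\cL^{\tV}&=\cP^{\tV}+\bB,\qquad \cG\Psi=(0,\bar a\nabla\Psi,0),\qquad \ell V=\bar\rho\Big(q-\frac{\varsigma}{\gamma S_0}\Big).
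\end{aligned}
\]
The matrix $\bB$ is the derivative at $V=0$ of $Q_0(V):=\cP^V\bar U-(0,a\bar E\mathbf e_1,0)$, and $Q_0(0)=0$. Therefore, in terms of $(V,\Psi)=(U-\bar U,\Phi-\bar\Phi)$, the system \eqref{EP} reads
\begin{equation}\label{nl}
\cL^VV-\cG\Psi=Q_1(V,\nabla\Psi),\qquad\Delta\Psi-\ell V=Q_2(V)-(b-b_0),
\end{equation}
where
\[
Q_1=\bB V-Q_0(V)+(0,(a-\bar a)\nabla\Psi,0),\qquad Q_2=\rho-\bar\rho-\ell V .
\]
These are smooth functions of $x_1$ and of their arguments, and they vanish to second order at zero.

We say that $V$ satisfies the \emph{slip condition} if $\bv\cdot\bn=0$ on the wall. We call $\tV\in C^1(\cOm)$ \emph{admissible} if it satisfies the slip condition and $\|\tV\|_{C^1}\le\delta_0$, where $\delta_0$ is a small constant. We usually drop the superscript $\tV$, and a bar over an operator means that $\tV=0$. The matrices $\bA^j$ are symmetric. For admissible $\tV$, the matrix $\bA^1$ is uniformly positive because $\bar a\bar u^2>1$, and the boundary matrix $\bA^{\bn}=n_2\bA^2+n_3\bA^3$ is
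\begin{equation}\label{An}
\bA^{\bn}V=(\bv\cdot\bn,\ q\bn,\ 0)\quad\text{on }\Gw .
\end{equation}
So the standard energy argument gives, for every $V\in C^1(\cOm)$ satisfying the slip condition,
\begin{equation}\label{energy}
\|V(t)\|_{L^2}^2\le C\Big(\|V(0)\|_{L^2}^2+\int_0^t\|\cL V\|_{L^2}^2\,dx_1\Big).
\end{equation}
The same holds for $\cP$, and for the operator $\tilde\bu\cdot\nabla$ with no boundary condition.

To correct the compatibility conditions at the edge, we use the vectors
\[
\bxi_j=(\bar a(0),\mathbf 0,0)\ \text{ for odd }j,\qquad\bxi_j=(0,\bn,0)\ \text{ for even }j,
\]
and we set
\[
\mathcal H=\prod_{j=1}^{m-1}H^{s-j-1/2}(\der\D),\qquad\cE\bh=\sum_{j=1}^{m-1}(\cE_jh_j)\bxi_j\quad\text{for }\bh\in\mathcal H .
\]
The proof rests on the next three statements.

\begin{proposition}[The hyperbolic problem]\label{prop-hyp}
There are $\eps_1,C>0$ with the following property. Let $\tV\in\W^{s,\infty}$ and $V_0\in H^s(\D)$ satisfy the slip condition, let $\|\tV\|_{\W^{s,\infty}}\le\eps_1$, and let $F\in\W^{s,2}$. Then there is exactly one pair $(V,\bh)\in\W^{s,\infty}\times\mathcal H$ such that
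\begin{equation}\label{hyp}
\cL V=F\ \text{ in }\Om,\qquad V=V_0+\cE\bh\ \text{ on }\Gamma_0,\qquad\bv\cdot\bn=0\ \text{ on }\Gw .
\end{equation}
It satisfies $\|V\|_{\W^{s,\infty}}+\|\bh\|_{\mathcal H}\le C(\|V_0\|_{H^s}+\|F\|_{\W^{s,2}})$.
\end{proposition}

\begin{lemma}[The elliptic problem]\label{lem-ell}
For $f\in L^2(\Om)$ and $g_0,g_L\in H^{1/2}(\D)$, the problem
\[
\Delta\Psi-\Psi=f\ \text{ in }\Om,\quad\der_1\Psi=g_0\ \text{ on }\Gamma_0,\quad\der_1\Psi=g_L\ \text{ on }\Gamma_L,\quad\dn\Psi=0\ \text{ on }\Gw
\]
has a unique solution in $H^2(\Om)$, and $\|\Psi\|_{H^2}\le C(\|f\|_{L^2}+\|(g_0,g_L)\|_{H^{1/2}})$. If $f\in H^2(\Om)$, $g_0,g_L\in H^{5/2}(\D)$ and $\dn g_0=\dn g_L=0$ on $\der\D$, then $\|\Psi\|_{H^4}\le C(\|f\|_{H^2}+\|(g_0,g_L)\|_{H^{5/2}})$.
\end{lemma}

Lemma \ref{lem-ell} is proved in Appendix \ref{app-ell}. Now let $\mathcal X=\W^{s,\infty}\times H^4(\Om)\times\mathcal H\times\R^R$, and consider the following problem for $Z=(V,\Psi,\bh,\mu)\in\mathcal X$:
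\begin{equation}\label{lin}
\left\{\begin{aligned}
&\cL V-\cG\Psi=F,\qquad\Delta\Psi-\ell V=f&&\text{in }\Om,\\
&V=V_0+\Psi\bxi_1+\cE\bh,\qquad\der_1\Psi=g_0&&\text{on }\Gamma_0,\\
&\bv\cdot\bn=0,\qquad\dn\Psi=0&&\text{on }\Gw,\\
&\der_1\Psi=g_L+\textstyle\sum_{k\in R}\mu_k\eta_k&&\text{on }\Gamma_L,\\
&\langle\Psi(0),\eta_k\rangle=\alpha_k&&\text{for }k\in R .
\end{aligned}\right.
\end{equation}

\begin{proposition}[The coupled problem]\label{prop-lin}
There are $\eps_2\in(0,\eps_1]$ and $C>0$ with the following property. Let $\tV,V_0,F$ be as in Proposition \ref{prop-hyp}, with $\|\tV\|_{\W^{s,\infty}}\le\eps_2$. Let $f,g_0,g_L$ be as in the last sentence of Lemma \ref{lem-ell}, and let $\alpha\in\R^R$. Then \eqref{lin} has a unique solution in $\mathcal X$, and $\|Z\|_{\mathcal X}\le C\sigma_{\rm lin}$, where
\[
\sigma_{\rm lin}=\|V_0\|_{H^s}+\|F\|_{\W^{s,2}}+\|f\|_{H^2}+\|(g_0,g_L)\|_{H^{5/2}}+|\alpha| .
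\]
\end{proposition}

We prove Proposition \ref{prop-hyp} in \S\ref{sec-apriori}--\S\ref{sec-hyp} and Proposition \ref{prop-lin} in \S\ref{sec-lin}. The theorems then follow in \S\ref{sec-nl} by a fixed point argument.

\subsection{A priori estimates of a smooth solution}\label{sec-apriori}

In this subsection $\tV\in C^\infty(\cOm)$ is admissible. Given $V_0$ and $F$, let $V^{(j)}$ be the value of $\der_1^jV$ on $\Gamma_0$ that is obtained formally from $\cL V=F$ and $V(0)=V_0$. Set
\[
\cC_j(V_0,F)=\bv^{(j)}\cdot\bn\big|_{\der\D}.
\]

We use one result from the theory of characteristic boundary value problems \cite{OSY,Secchi}; see also \cite{Rauch}. Consider a linear symmetric hyperbolic system with $C^\infty$ coefficients in a smooth bounded domain. Assume that the boundary matrix has constant rank on the boundary, and that the boundary condition is given by a smooth, time-independent, maximal nonnegative subspace. Then $C^\infty$ data satisfying the compatibility conditions of all orders yield a solution that is $C^\infty$ up to the boundary. (The cited papers give a solution in the anisotropic Sobolev spaces of every order, and the anisotropic space of order $2k$ embeds in $H^k$.) By \eqref{An}, our boundary matrix has eigenvalues $1,-1,0,0,0$, and its quadratic form vanishes on the four-dimensional space $\{\bv\cdot\bn=0\}$. So the result applies and gives the following.

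\begin{lemma}\label{lem-smooth}
If $V_0\in C^\infty(\overline\D)$, $F\in C^\infty(\cOm)$ and $\cC_j(V_0,F)=0$ for all $j\ge0$, then $\cL V=F$ has a solution $V\in C^\infty(\cOm)$ that satisfies $V(0)=V_0$ and the slip condition. The same is true with $\cP$ in place of $\cL$.
\end{lemma}

\subsubsection{Transported quantities}
Put $\ba=\tilde a\tilde\bu$ and
\[
\cA=\bA^2\der_2+\bA^3\der_3,\qquad \Xi V=\big(\Curl_\perp\bv,\ \ (\der_jq+\ba\cdot\der_j\bv)_{j=2,3},\ \ \nabla_\perp\varsigma\big).
\]
Neither operator contains $\der_1$. If $V$ is smooth and $\cP V=F=(F_0,\mathbf F,F_4)$, then for $j=2,3$,
\begin{equation}\label{transp}
\begin{aligned}
\ba\cdot\nabla\Curl_\perp\bv&=\Curl_\perp\mathbf F-\der_2\ba\cdot\nabla v_3+\der_3\ba\cdot\nabla v_2,\\
\tilde\bu\cdot\nabla(\der_jq+\ba\cdot\der_j\bv)&=\tilde\bu\cdot\big(\der_j\mathbf F-(\der_j\ba\cdot\nabla)\bv\big)+\big((\tilde\bu\cdot\nabla)\ba\big)\cdot\der_j\bv,\\
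\tilde\bu\cdot\nabla\der_j\varsigma&=\der_jF_4-\der_j\tilde\bu\cdot\nabla\varsigma .
\end{aligned}
\end{equation}
For the second identity, apply $\der_j$ to $\ba\cdot\nabla\bv+\nabla q=\mathbf F$, take the scalar product with $\tilde\bu$, and use that $\ba$ is parallel to $\tilde\bu$. Only first derivatives of $V$ and $\tV$ occur on the right of \eqref{transp}, and $\der_1F$ does not occur.

At the background,
\[
\bar\cA V=\big(\Div_\perp\bv,\,(0,\nabla_\perp q),\,0\big),\qquad\bar\Xi V=\big(\Curl_\perp\bv,\ \nabla_\perp q+\bar a\bar u\nabla_\perp v_1,\ \nabla_\perp\varsigma\big).
\]
These expressions control $\nabla_\perp(q,v_1,\varsigma)$, $\Div_\perp\bv$ and $\Curl_\perp\bv$. The div-curl estimate in $\D$ therefore gives, for each $r\ge0$ and under the slip condition,
\begin{equation}\label{section}
\|V\|_{H^{r+1}}\le C\big(\|\bar\cA V\|_{H^r}+\|\bar\Xi V\|_{H^r}+\|V\|_{L^2}\big).
\end{equation}
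We take $\delta_0$ so small that \eqref{section} with $r=0$ also holds for $\cA$ and $\Xi$.

\subsubsection{Estimates in $H^\theta$}

\begin{lemma}\label{lem-theta}
There is a constant $C$, independent of the smooth admissible $\tV$, such that every $W\in C^\infty(\cOm)$ satisfying the slip condition obeys
\[
\|W(t)\|_{H^\theta}^2\le C\Big(\|W(0)\|_{H^\theta}^2+\int_0^t\|\cP W\|_{H^\theta}^2\,dx_1\Big).
\]
The same holds for $\tilde\bu\cdot\nabla$ in place of $\cP$, with no boundary condition.
\end{lemma}

\begin{proof}
\step{1} Let $W_0\in C_c^\infty(\D)$ and $F\in C_c^\infty(\Om)$. These data are compatible to all orders, so Lemma \ref{lem-smooth} gives a smooth solution of $\cP W=F$ with $W(0)=W_0$ and the slip condition. Put $G=(\bA^1)^{-1}F$ and
\[
X=\der_1W-G=-(\bA^1)^{-1}\cA W .
\]
Since $G$ vanishes near the wall, $X$ satisfies the slip condition. Differentiating $\bA^1X=-\cA W$ in $x_1$, we find
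\[
\cP X=-(\der_1\bA^1)X-\cA G-(\der_1\cA)W .
\]
From this and \eqref{transp},
\[
|\cP X|+|\tilde\bu\cdot\nabla\,\Xi W|\le C(|\nabla_\perp W|+|F|+|\nabla_\perp F|).
\]
We apply \eqref{energy} to $W$, $X$ and $\Xi W$, and then use \eqref{section} with $r=0$ for $\cA$ and $\Xi$. This gives
\[
\|W(t)\|_{H^1}^2\le C\Big(\|W_0\|_{H^1}^2+\int_0^t\big(\|W\|_{H^1}^2+\|F\|_{H^1}^2\big)dx_1\Big),
\]
and Gr\"onwall's inequality removes $\|W\|_{H^1}$ from the right.

\step{2} By \eqref{energy}, the map $T_t:(W_0,F)\mapsto W(t)$ extends to a bounded operator from $L^2(\D)\times L^2(0,L;L^2(\D))$ to $L^2(\D)$, which depends only on $W_0$ and $F|_{(0,t)}$. By Step 1, it is also bounded from $H^1_0(\D)\times L^2(0,L;H_0^1(\D))$ to $H^1(\D)$. Since $\theta<\frac12$, both $[L^2,H^1_0]_\theta$ and $[L^2,H^1]_\theta$ equal $H^\theta(\D)$; see \cite[Chapter 1, Sections 9 and 11]{LM}. Hence $T_t$ is bounded from $H^\theta(\D)\times L^2(0,L;H^\theta(\D))$ to $H^\theta(\D)$, uniformly in $t$ and $\tV$.

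For any smooth $W$ satisfying the slip condition, we have $W(t)=T_t(W(0),\cP W)$. This follows by approximating $(W(0),\cP W)$ in $L^2$ by compactly supported data and applying \eqref{energy} to the difference. The first assertion is proved.

The second is proved in the same way. Smooth solutions exist by the method of characteristics, because $\tilde\bu$ is tangent to the wall, and the $H^1$ bound follows by applying $\nabla_\perp$ to the equation.
\end{proof}

\subsubsection{Higher order estimates}

\begin{lemma}\label{lem-apriori}
There are $\eps_0,C>0$ such that, if $\|\tV\|_{\W^{s,\infty}}\le\eps_0$, then every $V\in C^\infty(\cOm)$ satisfying the slip condition obeys
\[
\|V\|_{\W^{s,\infty}}\le C\big(\|V(0)\|_{H^s}+\|\cL V\|_{\W^{s,2}}\big).
\]
\end{lemma}

\begin{proof}
Put $F=\cP V=\cL V-\bB V$ and
\[
M(t)=|V(0)|_s^2+\|\cL V\|_{\W^{s,2}}^2+\int_0^t|V|_s^2\,dx_1 .
\]
By integration in $x_1$ and \eqref{emb}, we have $|V(t)|_{s-1}^2+|F(t)|^2_{s-1}\le CM(t)$.

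\step{1} The function $\der_1^mV$ satisfies the slip condition. The difference $\cP\der_1^mV-\der_1^mF$ is a linear combination of the terms
\[
\der_1^{i-1}(\der_1\bA^j)\,\der_1^{m-i}(\der_jV),\qquad1\le i\le m .
\]
By \eqref{prod} with $r=s-1$, their $H^\theta$ norms are at most $C|V|_s$. Lemma \ref{lem-theta} gives $\|\der_1^mV(t)\|^2_{H^\theta}\le CM(t)$.

\step{2} By \eqref{prod} and \eqref{transp},
\[
|\Xi V|_{s-1}+|\tilde\bu\cdot\nabla\,\Xi V|_{s-1}\le C(|F|_s+|V|_s).
\]
Let $|\beta|\le m-1$. The commutator $[D^\beta,\tilde\bu\cdot\nabla]\,\Xi V$ consists of products $D^{\beta_1}(D\tilde\bu)\,D^{\beta_2}(\Xi V)$ with $|\beta_1|+|\beta_2|\le m-1$. By \eqref{prod}, its $H^\theta$ norm is at most $C|V|_s$. We apply Lemma \ref{lem-theta} to each $D^\beta\,\Xi V$, using $|\Xi V(0)|_{s-1}\le C|V(0)|_s$. The norm $|f|_{s-1}$ is equivalent to $\sum_{|\beta|\le m-1}\|D^\beta f\|_{H^\theta}$, so we obtain $|\Xi V(t)|_{s-1}^2\le CM(t)$.

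\step{3} Write
\[
\bar\cA V=F-\bar\bA^1\der_1V-(\cP-\bar\cP)V,\qquad\bar\Xi V=\Xi V-(\Xi-\bar\Xi)V .
\]
By \eqref{prod}, the last term in each identity has $|\cdot|_{s-1}$ norm at most $C\eps_0|V|_s$. For $0\le j\le m-1$, apply \eqref{section} to $\der_1^jV$ with $r=s-j-1$. The terms in which $\der_1$ falls on a background coefficient are bounded by $C|V|_{s-1}$. Therefore
\[
\|\der_1^jV\|_{H^{s-j}}\le C\big(\|\der_1^{j+1}V\|_{H^{s-j-1}}+|\Xi V|_{s-1}+|F|_{s-1}+|V|_{s-1}+\eps_0|V|_s\big).
\]
We use this for $j=m-1,\dots,0$, starting from Step 1, and take $\eps_0$ small. The result is $|V(t)|_s^2\le CM(t)$.

\step{4} Differentiating $\der_1V=(\bA^1)^{-1}(\cL V-\cA V-\bB V)$ repeatedly in $x_1$, and using \eqref{prod} and \eqref{emb}, we get
\begin{equation}\label{initial}
|V(0)|_s\le C\big(\|V(0)\|_{H^s}+\|\cL V\|_{\W^{s,2}}\big).
\end{equation}
Gr\"onwall's inequality now completes the proof.
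\end{proof}

\subsection{Proof of Proposition \ref{prop-hyp}}\label{sec-hyp}

We need the following lemma, which is proved in Appendix \ref{app-approx}.

\begin{lemma}[Smooth approximations]\label{lem-approx}
Let $\tV,V_0,F$ be as in Proposition \ref{prop-hyp}. There are $\tV_l,V_{0,l},F_l$, smooth up to the boundary, such that $\tV_l$ and $V_{0,l}$ satisfy the slip condition, $\|\tV_l\|_{\W^{s,\infty}}\le C\|\tV\|_{\W^{s,\infty}}$, and
\[
\tV_l\to\tV\ \text{uniformly},\qquad V_{0,l}\to V_0\ \text{in }H^s(\D),\qquad F_l\to F\ \text{in }\W^{s,2}.
\]
\end{lemma}

\step{1} \emph{(Structure of the compatibility conditions)} Let $\tV$ be smooth and admissible. When $F=0$, the map $V_0\mapsto V^{(j)}$ is a differential operator of order $j$ with principal part $(-(\bA^1)^{-1}\cA)^j$. By \eqref{An}, on the edge the matrix $-(\bA^1)^{-1}\bA^{\bn}$ acts on the pair $(q,\bv\cdot\bn)$ by
\[
(q,\ \bv\cdot\bn)\longmapsto\Big(-\frac{\tilde a\tilde u_1}{\tilde a\tilde u_1^2-1}\,\bv\cdot\bn,\ \ -\frac{q}{\tilde a\tilde u_1}\Big).
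\]
Suppose that on $\der\D$ we have $\dn^iW=0$ for $i<j$, and $\dn^jW=g\,\bxi_j$. Then
\begin{equation}\label{triang}
\cC_i(W,0)=0\ \text{ for }i<j,\qquad\cC_j(W,0)=\nu_jg,
\end{equation}
where
\[
\nu_{2i}=(\tilde a\tilde u_1^2-1)^{-i},\qquad\nu_{2i+1}=-\frac{\bar a(0)}{\tilde a\tilde u_1}\,\nu_{2i} .
\]
None of these coefficients vanishes.

For $j\le m-1\le2$, the functions $V^{(j)}$ involve at most one derivative of the coefficients. By \eqref{prod}, the computation is then valid also for $\tV\in\W^{s,\infty}$ and $W\in H^s(\D)$.

\step{2} \emph{(Smooth data)} Let $\tV,V_0,F$ be smooth, with $\|\tV\|_{\W^{s,\infty}}\le\eps_0$. We have $\cC_0(V_0,F)=0$ by assumption. Put
\[
h_1=-\frac{\cC_1(V_0,F)}{\nu_1},\qquad\text{and, if }m=3,\quad h_2=-\frac{\cC_2(V_0+(\cE_1h_1)\bxi_1,F)}{\nu_2}.
\]
By \eqref{triang}, $\cC_j(V_0+\cE\bh,F)=0$ for $j\le m-1$. The functions $h_j$ are smooth. The computation behind \eqref{initial} bounds $V^{(j)}$ in $H^{s-j}(\D)$, so the trace theorem gives
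\[
\|\bh\|_{\mathcal H}\le C(\|V_0\|_{H^s}+\|F\|_{\W^{s,2}}).
\]

To satisfy the remaining conditions, we add a series
\[
W=\sum_{j\ge m}\chi(d/\tau_j)\frac{(-d)^j}{j!}g_j(y)\,\bxi_j,\qquad0<\tau_j\le1 .
\]
By \eqref{triang}, we can choose $g_j\in C^\infty(\der\D)$ successively so that $\cC_j(V_0+\cE\bh+W,F)=0$ for all $j$. The choice does not depend on the $\tau_j$. Let $r_j=\max\{s,j\}$, and note that $r_j<j+\frac12$ for $j\ge m$. The $j$-th term has $H^{r_j}$ norm $O(\tau_j^{\,j+1/2-r_j})$ as $\tau_j\to0$. Given $\eps>0$, choose $\tau_j$ so that this norm is at most $2^{-j}\eps$. Then the series converges in $C^\infty(\overline\D)$, and $\|W\|_{H^s}\le\eps$.

Lemmas \ref{lem-smooth} and \ref{lem-apriori} now give a smooth solution of $\cL V=F$ that satisfies the slip condition, $V(0)=V_0+\cE\bh+W$, and
\[
\|V\|_{\W^{s,\infty}}\le C(\|V_0\|_{H^s}+\|F\|_{\W^{s,2}}+\eps).
\]

\step{3} \emph{(Existence)} For $\eps_1$ small, Step 2 applies to the approximations of Lemma \ref{lem-approx}, with $\eps=1/l$. The resulting pairs $(V_l,\bh_l)$ are bounded in $\W^{s,\infty}\times\mathcal H$. Along a subsequence, $V_l$ converges in $C^1(\cOm)$ and $\bh_l$ converges weakly in $\mathcal H$. The limit solves \eqref{hyp} and satisfies the required estimate.

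\step{4} \emph{(Uniqueness)} Let $(V,\bh)$ solve \eqref{hyp} with $V_0=0$ and $F=0$. Differentiating the slip condition in $x_1$ gives $\cC_j(\cE\bh,0)=0$ for $j\le m-1$. By \eqref{triang}, $h_1=0$, and then $h_2=0$ if $m=3$. Finally $V=0$ by \eqref{energy}. \qed

\subsection{Proof of Proposition \ref{prop-lin}}\label{sec-lin}

The first two lemmas concern the following setting. Let $\tV$ be admissible, and let $V\in C^1(\cOm)$ and $\Psi\in H^2(\Om)$ satisfy $\bv\cdot\bn=\dn\Psi=0$ on $\Gw$. Put $\Psi_k=\langle\Psi,\eta_k\rangle$, $\|V\|_0=\sup_t\|V(t)\|_{L^2}$, and
\[
\mathfrak e=\|\cL V-\cG\Psi\|_{L^2(\Om)}+\|\Delta\Psi-\ell V\|_{L^2(\Om)}+\|V-\Psi\bxi_1\|_{L^2(\Gamma_0)}+\|\der_1\Psi\|_{H^{1/2}(\Gamma_0)} .
\]

\begin{lemma}\label{lem-mode}
For each $k\ge0$ there is a constant $C_k$ such that
\[
\|\Psi_k-\Psi_k(0)Y_{\lambda_k}\|_{C^1([0,L])}\le C_k\big(\mathfrak e+\|\tV\|_{C^1}\|V\|_0\big).
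\]
\end{lemma}

\begin{proof}
Let $q_k,\hat v_k,\varsigma_k$ be the inner products of $q,v_1,\varsigma$ with $\eta_k$, and let $y_k=\langle\bv_\perp,\nabla_\perp\eta_k\rangle$. Put $z=(q_k,\hat v_k,y_k,\varsigma_k,\Psi_k,\Psi_k')$. We test $\cL V-\cG\Psi$ with the four vectors
\[
(\eta_k,\mathbf 0,0),\qquad(0,\eta_k\mathbf e_1,0),\qquad(0,\nabla\eta_k,0),\qquad(0,\mathbf 0,\eta_k),
\]
and we test $\Delta\Psi-\ell V$ with $\eta_k$. If $\tV=0$ and both expressions vanish, the wall conditions give
\[
\begin{aligned}
&\bar uq_k'+\hat v_k'+\bar P'\hat v_k-y_k=0,\\
&q_k'+\bar a(\bar u\hat v_k)'+\bar P'\Big((\gamma-1)q_k+\frac{\varsigma_k}{\gamma S_0}\Big)-\bar a\Psi_k'=0,\\
&\bar a\bar u\,y_k'+\lambda_k(q_k-\bar a\Psi_k)=0,\qquad\bar u\varsigma_k'=0,\\
&\Psi_k''-\lambda_k\Psi_k-\bar\rho\Big(q_k-\frac{\varsigma_k}{\gamma S_0}\Big)=0 .
\end{aligned}
\]
This system has the form $(\mathbb M_1z)'=\mathbb M_2z$ with smooth matrices, and $\mathbb M_1$ is invertible because $\bar a\bar u^2>1$. We have $\bar\rho'=\bar\rho\bar P'$ and $\bar a'=-(\gamma-1)\bar a\bar P'$. So \eqref{ode} shows that, with $(\psi,Y)=(\psi_{\lambda_k},Y_{\lambda_k})$, the vector
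\[
z^*=\big(\bar a(Y-\bar u\psi'),\ \psi',\ \lambda_k\psi,\ 0,\ Y,\ Y'\big)
\]
is the solution with $z^*(0)=(\bar a(0),0,0,0,1,0)$.

In general, we integrate by parts in the contribution of $(\cL-\bar\cL)V=\sum_j(\bA^j-\bar\bA^j)\der_jV$. There is no wall term, since \eqref{An} does not depend on $\tV$. We obtain
\[
(\mathbb M_1z+r_1)'=\mathbb M_2z+r_2,\qquad\|r_1\|_{L^\infty}+\|r_2\|_{L^1}\le C_k(\mathfrak e+\|\tV\|_{C^1}\|V\|_0).
\]
Moreover $|z(0)-\Psi_k(0)z^*(0)|\le C_k\mathfrak e$. The lemma follows from Gr\"onwall's inequality for $z-\Psi_k(0)z^*$.
\end{proof}

\begin{lemma}\label{lem-low}
Suppose in addition that $\der_1\Psi=g_L+\sum_{k\in R}\mu_k\eta_k$ on $\Gamma_L$, and that $\Psi_k(0)=\alpha_k$ for $k\in R$. If $\|\tV\|_{C^1}$ is small enough, then
\[
\|V\|_0+\|\Psi\|_{H^2}+|\mu|\le C\big(\mathfrak e+\|g_L\|_{H^{1/2}}+|\alpha|\big).
\]
\end{lemma}

\begin{proof}
Put $\mathfrak e_1=\mathfrak e+\|g_L\|_{H^{1/2}}+|\alpha|+\|\tV\|_{C^1}\|V\|_0$. If $k\notin R$, then $\Psi_k'(L)=\langle g_L,\eta_k\rangle$ and $Y_{\lambda_k}'(L)\ne0$, so Lemma \ref{lem-mode} gives $|\Psi_k(0)|\le C_k\mathfrak e_1$. If $k\in R$, the same bound holds because $\Psi_k(0)=\alpha_k$. Using Lemma \ref{lem-mode} again, we get
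\[
\|\Psi_k\|_{C^1([0,L])}\le C_k\mathfrak e_1\ \text{ for all }k,\qquad\text{and hence}\quad|\mu|\le C\mathfrak e_1 .
\]
By \eqref{energy}, the trace theorem and Lemma \ref{lem-ell},
\[
\|V\|_0+\|\Psi\|_{H^2}\le C(\mathfrak e_1+\|\Psi\|_{H^1}).
\]
By interpolation we may replace $\|\Psi\|_{H^1}$ by $\|\Psi\|_{L^2}$ on the right. For every $l\ge1$,
\[
\|\Psi\|_{L^2}\le\lambda_l^{-1/2}\|\nabla_\perp\Psi\|_{L^2}+\sum_{k<l}\|\Psi_k\|_{L^2(0,L)} .
\]
Fixing $l$ large, we obtain $\|V\|_0+\|\Psi\|_{H^2}\le C\mathfrak e_1$. It remains to absorb the term $\|\tV\|_{C^1}\|V\|_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-lin}]
In Steps 1 and 2, $Z\in\mathcal X$ is any solution of \eqref{lin}.

\step{1} \emph{Claim:} $\|\bh\|_{\mathcal H}\le C(\sigma_{\rm lin}+\eps_2\|V\|_{\W^{s,\infty}})$. The point is that $\Psi$ does not appear on the right.

Write $\bar\cL V-\cG\Psi=F^*$, where $F^*=(F_0^*,\mathbf F^*,F_4^*)=F-(\cL-\bar\cL)V$. By \eqref{prod} and \eqref{emb}, $\|F^*\|_{\W^{s-1,\infty}}$ is bounded by the right-hand side of the claim. Take the normal component of the velocity equation on the wall. Since $\bv\cdot\bn=\dn\Psi=0$ there, we get
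\begin{equation}\label{wall-lin}
\dn q=\mathbf F^*\cdot\bn\quad\text{on }\Gw .
\end{equation}
On the edge, the entrance condition gives $\dn V=\dn V_0+h_1\bxi_1$. Together with \eqref{wall-lin} and the trace theorem, this yields the bound for $h_1$ in $H^{s-3/2}(\der\D)$.

Let $m=3$. Eliminating $\der_1v_1$ from the first two scalar equations, we find
\[
(\bar a\bar u^2-1)\der_1q+\bar a\bar u\Div_\perp\bv+\bar a\der_1\Psi=\bar a\bar u(F^*-\bB V)_0-(F^*-\bB V)_1 .
\]
Apply $\dn$ to this identity on the edge. There we have
\[
\dn\der_1q=\der_1\mathbf F^*\cdot\bn,\qquad\dn\der_1\Psi=\dn g_0=0,\qquad\dn\Div_\perp\bv=\dn\Div_\perp\bv_0+h_2,
\]
where the first identity comes from \eqref{wall-lin}. Since $\dn V$ has already been estimated, we obtain the bound for $h_2$ in $H^{1/2}(\der\D)$.

\step{2} \emph{(A priori estimate)} Proposition \ref{prop-hyp}, \eqref{emb}, the trace theorem and Lemma \ref{lem-ell} give
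\[
\begin{aligned}
\|V\|_{\W^{s,\infty}}&\le C(\sigma_{\rm lin}+\|\Psi\|_{H^{s+1}}),\\
\|\Psi\|_{H^4}&\le C(\sigma_{\rm lin}+|\mu|+\|V\|_{H^2}+\|\Psi\|_{H^2}).
\end{aligned}
\]
If $s<3$, we interpolate $\|\Psi\|_{H^{s+1}}$ between $H^2$ and $H^4$. If $s=3$, we interpolate $\|V\|_{H^2}$ between $L^2$ and $H^3$. In both cases,
\[
\|V\|_{\W^{s,\infty}}+\|\Psi\|_{H^4}\le C(\sigma_{\rm lin}+|\mu|+\|V\|_0+\|\Psi\|_{H^2}).
\]
By Lemma \ref{lem-low}, the right-hand side is at most $C(\sigma_{\rm lin}+\|\bh\|_{\mathcal H})$. Step 1 then gives $\|Z\|_{\mathcal X}\le C(\sigma_{\rm lin}+\eps_2\|Z\|_{\mathcal X})$. For small $\eps_2$, this proves the estimate and the uniqueness.

\step{3} \emph{(Existence)} Given $(\Psi,\mu)\in H^4(\Om)\times\R^R$, let $(V,\bh)$ be the solution from Proposition \ref{prop-hyp} with data $V_0+\Psi(0)\bxi_1$ and $F+\cG\Psi$. Let $\Psi^\sharp$ be the solution from Lemma \ref{lem-ell} with data $f+\ell V-\Psi$, $g_0$ and $g_L+\sum_{k\in R}\mu_k\eta_k$. Finally, set $\mu_k^\sharp=\mu_k+\Psi_k(0)-\alpha_k$.

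The fixed points of the affine map $(\Psi,\mu)\mapsto(\Psi^\sharp,\mu^\sharp)$ are exactly the solutions of \eqref{lin}. Its linear part $\mathfrak T$ is compact on $H^4(\Om)\times\R^R$. Indeed, $\Psi\mapsto V$ factors as
\[
H^4\hookrightarrow H^{s+1}\longrightarrow\W^{s,\infty}\hookrightarrow H^m\hookrightarrow H^2,
\]
where the first embedding is compact if $s<3$ and the last is compact if $s=3$. The embedding $H^4\hookrightarrow H^2$ is compact as well, and $R$ is finite. By Step 2, $I-\mathfrak T$ is injective. By the Fredholm alternative, it is invertible.
\end{proof}

\subsection{Proof of Theorems \ref{thm-main} and \ref{thm-all}}\label{sec-nl}

We treat both values of $m$ together, with the convention that $h_2=0$ if $m=2$. Assume \eqref{comp0}, and put $\sigma=\sigma_s+|\alpha|$.

\step{1} \emph{(The iteration map)} For small $(\Psi,\bh)$, let $\bar U(0)+\mathcal N(\Psi,\bh)$ be the state on $\Gamma_0$ given by
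\[
\begin{gathered}
\bu=\bu_\en+(\cE_2h_2)\bn,\qquad S=S_\en,\\
P=\frac1{\gamma-1}\log\Big[\frac{\gamma-1}{\gamma}S_\en^{-1/\gamma}\Big(\K_\en+\cE_1h_1+\bar\Phi+\Psi-\frac{|\bu|^2}{2}\Big)\Big].
\end{gathered}
\]
The last formula says that $\K=\K_\en+\cE_1h_1$. At the background, the linear part of $\mathcal N$ in $(\Psi,\bh)$ is $\Psi\bxi_1+\cE\bh$.

Define the iteration set
\[
\mathcal J_\delta=\{Z\in\mathcal X:\ \|Z\|_{\mathcal X}\le\delta,\ \ \bv\cdot\bn=0\text{ on }\Gw\}.
\]
For $\tilde Z=(\tV,\tilde\Psi,\tilde\bh,\tilde\mu)\in\mathcal J_\delta$, let $\mathcal I(\tilde Z)$ be the solution of \eqref{lin} with coefficient $\tV$, the given $\alpha$, and
\[
\begin{gathered}
F=Q_1(\tV,\nabla\tilde\Psi),\qquad f=Q_2(\tV)-(b-b_0),\qquad V_0=\mathcal N(\tilde\Psi,\tilde\bh)-\tilde\Psi\bxi_1-\cE\tilde\bh,\\
g_0=E_\en-E_0,\qquad g_L=E_\ex-\bar E(L).
\end{gathered}
\]
The velocity component of $V_0$ is $\bu_\en-u_0\mathbf e_1$. So by \eqref{comp0}, these data satisfy the boundary conditions required in Proposition \ref{prop-lin}. By \eqref{prod}, \eqref{emb} and Taylor's formula, $\sigma_{\rm lin}\le C(\sigma+\delta^2)$. Hence
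\[
\|\mathcal I(\tilde Z)\|_{\mathcal X}\le C_*(\sigma+\delta^2).
\]
We take $\delta=2C_*\sigma$. If $\sigma$ is small, then $\delta\le\eps_2$ and $\mathcal I$ maps $\mathcal J_\delta$ into itself.

\step{2} \emph{(Existence)} The set $\mathcal J_\delta$ is convex, and it is compact in
\[
C^1(\cOm)\times C^2(\cOm)\times L^2(\der\D)^{m-1}\times\R^R .
\]
Suppose that $\tilde Z_l\to\tilde Z$ in this space. Every subsequential limit of $\mathcal I(\tilde Z_l)$ lies in $\mathcal J_\delta$ and solves the linear problem associated with $\tilde Z$. By uniqueness it equals $\mathcal I(\tilde Z)$, so $\mathcal I$ is continuous.

Schauder's theorem gives a fixed point $Z$ with $\|Z\|_{\mathcal X}\le2C_*\sigma$. It solves \eqref{nl} with $V=\mathcal N(\Psi,\bh)$ on $\Gamma_0$, and $u_1>c$ because $V$ is small. For $m=2$, this is a solution of Problem \ref{prob-rel} with $h=h_1$, and it satisfies the estimate in Theorem \ref{thm-all}.

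\step{3} \emph{(The correctors)} The function $\cE_2h_2$ and its gradient vanish on $\der\D$. Therefore \eqref{edge} gives
\begin{equation}\label{h1}
h_1=\kappa|\bw_\en|^2-\dn\big(\K_\en-\tfrac12|\bu_\en|^2\big)+\frac{\K_\en+\Phi-\frac12|\bu_\en|^2}{\gamma S_\en}\,\dn S_\en
\end{equation}
on the edge. This formula holds for every solution of Problem \ref{prob-rel} as well. In particular, \eqref{comp1} implies $h_1=0$.

Now let $m=3$, and assume \eqref{comp1} and \eqref{comp2}. On the edge we have
\[
\bu_\perp=\mathbf 0,\qquad\dn\bu_\perp=(\Div\bw_\en)\bn,\qquad\dn u_1=\dn S=0,\qquad\dn\Div_\perp\bu=h_2 .
\]
By \eqref{wall} and its $x_1$-derivative, we also have $\dn P=\dn\der_1P=0$ there, and hence $\dn c=0$. Eliminating $\der_1u_1$ from \eqref{euler} gives
\[
(u_1^2-c^2)\der_1P=\bu_\perp\cdot(\nabla_\perp u_1-u_1\nabla_\perp P)-u_1\Div_\perp\bu-E_\en\quad\text{on }\Gamma_0 .
\]
When we apply $\dn$ on the edge, every term vanishes except $-u_1h_2$. Hence $h_2=0$.

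If $L\notin\Sigma$, there are no parameters $\alpha$ and $\mu$. So we have solved Problem \ref{prob} and proved \eqref{main-est}.

\step{4} \emph{(Uniqueness)} Take two solutions of Problem \ref{prob-rel} with the same data and the same $\alpha$, both satisfying $N\le\delta_*$. Let $(\breve V,\breve\Psi,\breve h,\breve\mu)$ be their difference. By \eqref{nl},
\[
\cL^{V^{(1)}}\breve V-\cG\breve\Psi=-\big(\cP^{V^{(1)}}-\cP^{V^{(2)}}\big)V^{(2)}+Q_1(V^{(1)},\nabla\Psi^{(1)})-Q_1(V^{(2)},\nabla\Psi^{(2)}).
\]
Thus, pointwise,
\[
\big|\cL^{V^{(1)}}\breve V-\cG\breve\Psi\big|+\big|\Delta\breve\Psi-\ell\breve V\big|\le C\delta_*\big(|\breve V|+|\nabla\breve\Psi|\big).
\]
On $\Gamma_0$ the two velocities and the two entropies agree, while the enthalpies differ by $\breve\Psi+\cE_1\breve h$. Since $\der\mathfrak h/\der P=c^2$, we get
\[
|\breve V-\breve\Psi\bxi_1|\le C\big(\delta_*|\breve\Psi|+|\cE_1\breve h|\big)\quad\text{on }\Gamma_0 .
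\]
We have $|\dn S_\en|\le\delta_*$. So \eqref{h1} and two applications of the trace theorem give
\[
\|\breve h\|_{L^2(\der\D)}\le C\delta_*\|\breve\Psi\|_{H^2(\Om)} .
\]
Now Lemma \ref{lem-low}, with $g_L=0$ and $\alpha=0$, yields
\[
\|\breve V\|_0+\|\breve\Psi\|_{H^2}+|\breve\mu|\le C\delta_*\big(\|\breve V\|_0+\|\breve\Psi\|_{H^2}\big).
\]
For small $\delta_*$, the two solutions coincide. This also covers Problem \ref{prob} when $L\notin\Sigma$, since its solutions solve Problem \ref{prob-rel} with $h=0$. We finally reduce $\sigma_*$ so that the solution of Step 2 satisfies $N\le\delta_*$.

\step{5} \emph{(Irrotational flows)} Let $S_\en\equiv S_0$, $\K_\en\equiv0$ and $\Curl\bw_\en\equiv0$. Then $S\equiv S_0$ and $\K\equiv0$, since both are transported. The momentum equation becomes $\bu\times(\nabla\times\bu)=\mathbf 0$. Hence $\nabla\times\bu=\zeta\bu/u_1$, where $\zeta=\Curl_\perp\bu\in H^1(\Om)$. Taking the divergence, we get
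\[
\der_1\zeta+\Div_\perp(\zeta\bu/u_1)=0,\qquad\zeta=0\ \text{ on }\Gamma_0 .
\]
Multiplying by $\zeta$ and using the slip condition and Gr\"onwall's inequality, we conclude that $\zeta\equiv0$. \qed

\section{Resonant lengths (Proof of Theorem \ref{thm-res})}\label{sec-res}

\subsection{Proof of Lemma \ref{lem-Sigma}}\label{sec-Sigma}

Let $0<L\le L_1$ and $\lambda\ge0$. Here the constants depend only on the background and $L_1$, and norms are taken on $(0,L)$. Put
\[
I=\bar\rho(\bar a\bar u^2-1)(\psi')^2+\lambda\bar\rho\psi^2 .
\]
The first equation in \eqref{ode} gives $I'\le C(I+Y^2+(Y')^2)$ and $I(0)=0$. Therefore $\sup|\psi'|\le C\|Y\|_{H^1}$.

Suppose that $Y'(L)=0$. Multiplying the second equation by $Y$ and integrating, we get
\[
\int_0^L\big((Y')^2+(\lambda+\bar\rho\bar a)Y^2\big)\,dx_1=\int_0^LJ_0\bar a\,\psi'Y\,dx_1\le C\sqrt L\,\|Y\|_{H^1}\|Y\|_{L^2}.
\]
By Young's inequality, $(1+\lambda)\|Y\|_{L^2}^2\le C_1L\|Y\|_{L^2}^2$. Since $Y(0)=1$, this proves the first assertion.

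So only finitely many $k$ contribute to $\Sigma\cap(0,L_1]$. For each of them, $Y_{\lambda_k}'$ is real analytic near $[0,L_1]$, because the background is. It is not identically zero, since $Y_{\lambda_k}''(0)=\lambda_k+\rho_0\bar a(0)>0$. Hence it has finitely many zeros in $[0,L_1]$. \qed

\subsection{Proof of Theorem \ref{thm-res}}

\step{1} \emph{(Proof of {\rm(a)})} Put $N=N(U,\Phi)$. Since $|\eps|\le1$, we may assume that $N$ is small, so that $V=U-\bar U$ is admissible. We apply Lemma \ref{lem-mode} with $\tV=V$.

By \eqref{nl}, both $\cL^VV-\cG\Psi$ and $\Delta\Psi-\ell V$ are $O(N^2)$. On $\Gamma_0$ we have $\der_1\Psi=0$ and $V-\Psi\bxi_1=\mathcal N(\Psi,0)-\Psi\bxi_1=O(N^2)$. Thus $\mathfrak e\le CN^2$. Since $Y_{\lambda_k}'(L)=0$, we conclude that
\[
|\eps|=|\Psi_k'(L)|\le CN^2 .
\]
These data satisfy \eqref{comp0}, \eqref{comp1} and \eqref{comp2}, and $\sigma_s\le C|\eps|$. So \eqref{main-est} would give $N\le C|\eps|$, which is impossible for small $\eps\neq0$.

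\step{2} \emph{(Proof of {\rm(b)})} Write $\lambda=\lambda_k$, $\omega=\omega_k$ and $q=(Y-u_0\psi')/c_0^2$. Then \eqref{ode} becomes
\[
\psi''-\lambda\psi=-u_0q',\qquad Y''-\lambda Y=b_0q .
\]
Applying $\frac{d^2}{dx_1^2}-\lambda$ to $Y=c_0^2q+u_0\psi'$ gives $q''+\omega^2q=0$. The initial conditions give $q(0)=c_0^{-2}$ and $q'(0)=0$. Hence
\[
Y=(1+A)\cosh(\sqrt\lambda\,x_1)-A\cos(\omega x_1),\qquad A=\frac{b_0}{c_0^2(\omega^2+\lambda)} .
\]
Since $b_0+c_0^2(\omega^2+\lambda)=u_0^2\omega^2$, we have $(1+A)/A=u_0^2\omega^2/b_0$. Therefore
\[
Y'(L)=A\omega\Big(\frac{u_0^2\omega}{b_0}\sqrt\lambda\,\sinh(\sqrt\lambda L)+\sin(\omega L)\Big).
\]
This is the stated criterion. For $k=0$, the zeros are the multiples of $\pi/\omega_0$. For $k\ge1$ and $0<L\le\pi/\omega_0$, we have $\sin(\omega_0L)\ge0$, and so
\[
-\sin(\omega L)\le(\omega-\omega_0)L=\frac{c_0^2\omega_0^2\lambda L}{b_0(\omega+\omega_0)}<\frac{u_0^2\omega}{b_0}\lambda L\le\frac{u_0^2\omega}{b_0}\sqrt\lambda\,\sinh(\sqrt\lambda L).
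\]
Thus $Y'(L)>0$ in this range. We conclude that $\min\Sigma=\pi/\omega_0$ and $R(\pi/\omega_0)=\{0\}$.

\step{3} \emph{(Proof of {\rm(c)})} Let $L=\pi/\omega_0$. For small $|t|$, let $(U^t,\Phi^t)$ be the one-dimensional solution with $\rho(0)=b_0+t$, $u_1(0)=u_0$, $S=S_0$, $\K=0$ and $\Phi'(0)=0$. It depends smoothly on $t$ and is determined by
\[
\Phi=G(\rho,t):=\frac{(b_0+t)^2u_0^2}{2\rho^2}+\frac{\gamma S_0}{\gamma-1}\rho^{\gamma-1},\qquad\Phi''=\rho-b_0 .
\]
At $(b_0,0)$ we have $G_\rho=-\omega_0^{-2}$ and $G_{\rho t}=-2u_0^2/b_0^2$. Expand
\[
\rho=b_0+t\rho_1+t^2\rho_2+O(t^3),\qquad\Phi=\bar\Phi+t\phi_1+t^2\phi_2+O(t^3).
\]
At first order, $\rho_1=\cos(\omega_0x_1)$ and $\phi_1'(L)=0$. At second order, $\phi_2''=\rho_2$, $\phi_2'(0)=0$, and
\[
\phi_2''+\omega_0^2\phi_2=\omega_0^2\big(\tfrac12G_{\rho\rho}\rho_1^2+G_{\rho t}\rho_1+\tfrac12G_{tt}\big).
\]
Multiplying by $\rho_1$ and integrating over $(0,L)$ gives $-\phi_2'(L)=\frac12\omega_0^2G_{\rho t}L$. Therefore the electric field at the exit is
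\begin{equation}\label{fold}
e(t):=(\Phi^t)'(L)=\frac{\pi\omega_0u_0^2}{b_0^2}\,t^2+O(t^3).
\end{equation}

The function $t\mapsto\langle(\Phi^t-\bar\Phi)(0),\eta_0\rangle$ vanishes at $t=0$ and has nonzero derivative there. Let $(U,\Phi)$ be any solution of Problem \ref{prob} with $E_\ex\equiv\eps$ and $N(U,\Phi)\le\delta$, where $\delta$ is small. Choose a small $t$ such that
\[
\langle(\Phi-\bar\Phi)(0,\cdot),\eta_0\rangle=\langle(\Phi^t-\bar\Phi)(0),\eta_0\rangle=:\alpha_0 .
\]
Since $R(L)=\{0\}$ and $\eta_0$ is constant, both $(U,\Phi)$ and $(U^t,\Phi^t)$ solve Problem \ref{prob-rel} with the data of the background and this $\alpha_0$. By Theorem \ref{thm-all} they coincide, and so $e(t)=\eps$.

Conversely, every small root of $e(t)=\eps$ gives a solution, and different roots give different solutions. By \eqref{fold} and the smoothness of $e$, there is no small root if $\eps<0$, and there are exactly two if $\eps>0$ is small. \qed

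\appendix

\section{Proof of Lemma \ref{lem-ell}}\label{app-ell}

\step{1} Put $\beta_k=(1+\lambda_k)^{1/2}$. A subscript $k$ denotes the inner product with $\eta_k$. The coefficients of $\Psi$ must solve
\[
\Psi_k''-\beta_k^2\Psi_k=f_k,\qquad\Psi_k'(0)=g_{0,k},\qquad\Psi_k'(L)=g_{L,k} .
\]
Subtract from $\Psi_k$ the function
\[
\frac{g_{L,k}\cosh(\beta_kx_1)-g_{0,k}\cosh(\beta_k(L-x_1))}{\beta_k\sinh(\beta_kL)} .
\]
The remainder has zero Neumann data, and we estimate it by squaring its equation and integrating. With norms in $L^2(0,L)$, this gives
\[
\|\Psi_k''\|^2+\beta_k^2\|\Psi_k'\|^2+\beta_k^4\|\Psi_k\|^2\le C\big(\|f_k\|^2+\beta_k(g_{0,k}^2+g_{L,k}^2)\big).
\]
The sum $\sum_k\beta_k^{2r}w_k^2$ is equivalent to $\|w\|_{H^r(\D)}^2$ for $r=\frac12$ and $r=1$, and also for $r=2$ if $\dn w=0$. Summing over $k$ proves the first assertion.

\step{2} Under the stronger hypotheses, $\Psi_k''$ solves the same equation with right-hand side $f_k''$. Its derivative at $x_1=0$ is
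\[
f_k'(0)+\beta_k^2g_{0,k}=\big\langle\der_1f(0)+g_0-\Delta_\perp g_0,\ \eta_k\big\rangle,
\]
where we used $\dn g_0=0$. The function $\der_1f(0)+g_0-\Delta_\perp g_0$ belongs to $H^{1/2}(\D)$, and the same holds at $x_1=L$. So Step 1 bounds $\der_1^2\Psi$ in $H^2(\Om)$.

On each cross-section, $\Psi$ solves the Neumann problem
\[
\Delta_\perp\Psi-\Psi=f-\der_1^2\Psi,
\]
whose right-hand side is now bounded in $H^2(\Om)$. The solution operator of this problem commutes with $\der_1$. Elliptic regularity in $\D$ therefore bounds $\Psi$ in $L^2(0,L;H^4(\D))$ and $\der_1\Psi$ in $L^2(0,L;H^3(\D))$. All derivatives of order at most four have been estimated. \qed

\section{Proof of Lemma \ref{lem-approx}}\label{app-approx}

\step{1} Let $H^s_{\bn}$ be the closed subspace of $H^s(\D;\R^5)$ defined by the slip condition. Its smooth elements are dense. To see this, approximate a given element in $H^s$ by smooth functions, and subtract $(0,\phi\bn,0)$ from each of them, where $\phi$ is the harmonic extension of its normal trace $\bv\cdot\bn$. These corrections are smooth and tend to zero in $H^s$. This gives $V_{0,l}$. It also gives orthogonal projections $\Pi_i$ of $H^s_{\bn}$ onto finite-dimensional spaces of smooth functions that converge strongly to the identity.

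\step{2} Extend $\tV$ across $x_1=0$ and $x_1=L$ by reflections of order $m$, and mollify in $x_1$. These operations act only on $x_1$. They preserve the slip condition, and they increase the $\W^{s,\infty}$ norm by at most a fixed factor. We obtain functions $\tV^\tau\in C^\infty([0,L];H^s_{\bn})$ that converge uniformly to $\tV$ as $\tau\to0$.

For fixed $\tau$, the smooth functions $\Pi_i\tV^\tau$ converge to $\tV^\tau$ in $C^m([0,L];H^s)$. A diagonal sequence gives $\tV_l$. The same construction, with $H^s(\D;\R^5)$ in place of $H^s_{\bn}$, gives $F_l$. In that case the mollifications converge in $\W^{s,2}$. \qed

\end{document}
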